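\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.35cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbZ{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\G{\mathcal{G}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\B{\mathcal{B}}
\def\Sol{\mathcal{S}}
\def\dd{\mathrm{d}}
\def\dR{\mathrm{d}_{\mathrm{dR}}}
\def\id{\mathrm{id}}
\def\GL{\mathrm{GL}}
\def\Tr{\operatorname{Tr}}
\def\Sym{\mathrm{Sym}}
\def\Con{\mathrm{Con}}
\def\Loc{\mathrm{Loc}}
\def\Map{\mathrm{Map}}
\def\Tot{\mathrm{Tot}}
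\def\Obs{\mathrm{Obs}}
\def\QCoh{\mathrm{QCoh}}
\def\et{\mathrm{et}}
\def\sv{\mathsf{v}}
\def\se{\mathsf{e}}

\title{Local constancy and area dependence in lattice Yang-Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The derived stack of solutions of $2$-dimensional lattice Yang-Mills theory is
determined for every affine algebraic structure group, every plaquette action and every compact
oriented cellulated surface. It is locally constant if and only if the gradient of the plaquette
action is an open immersion. Among reductive groups, this singles out the products of general
linear groups with their Wilson actions. For these models the solutions are the local systems on
a circle bundle whose Euler number is the area. The Batalin-Vilkovisky quantization of the
$\GL_n$-observables on disks is computed exactly. It is locally constant to all orders in $\hbar$,
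but for no non-zero value of $\hbar$.
\end{abstract}

\tableofcontents


\section{\label{sec:intro}Introduction and summary}
The solutions of a classical gauge theory, taken modulo gauge transformations, form a derived
stack. On a continuous spacetime one can usually describe only the formal neighborhood of a point
in this stack, which is the setting of the factorization algebras of Costello and Gwilliam
\cite{CG}. On a lattice the fields in a bounded region depend on finitely many variables. The whole
stack is then accessible to derived algebraic geometry, and one can ask which of its perturbative
features survive globally.

Benini, Fern\'andez and Schenkel \cite{BFS} studied the $\GL_n$-theory on $\bbZ^2$ whose action is
the sum of the traces of the plaquette holonomies. They attached a derived stack of solutions
$\Sol(V)$ to every rectangle $V$ with sides of length $\geq 2$ and proved that all restriction maps
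$\Sol(V')\to\Sol(V)$ are equivalences \cite[Theorem 4.1]{BFS}. The dg-categories $\QCoh(\Sol(V))$
therefore form a locally constant prefactorization algebra \cite[Theorem 5.3]{BFS}, which yields an
$\mathbb{E}_2$-algebra by work of Calaque and Carmona \cite{CC}. To our knowledge, these theorems
have not been extended to other groups, actions or surfaces. Since $2$-dimensional Yang-Mills
theory has no propagating degrees of freedom for any structure group, one might expect them to
hold for all reductive groups. It is also asked in \cite[Remark 5.4]{BFS} how the area dependence
of the quantum theory \cite{Migdal,Witten} arises in the language of prefactorization algebras.

In this paper we compute the stacks $\Sol$ in general and decide exactly when they are locally
constant. The expectation above turns out to be false. We also answer the question on area
dependence for cochain complexes of observables.

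Our results are organized as follows. In Section \ref{sec:prelim} we define $\Sol(X)$ for an affine
algebraic group $G$, a class function $f$ on $G$ and a cellulated surface $X$. The central object
is the gradient $\mu:G\to\g^\ast$ of $f$. In Section \ref{sec:dCrit} we express $\Sol(X)$ in terms
of mapping stacks (Theorem \ref{theo:formula}). For a disk $V$ with $N$ faces this gives
\[
\Sol(V)\,\simeq\,\big[\,G\times_{\g^\ast}\cdots\times_{\g^\ast}G\,\big/\,G\,\big]
\qquad(N\text{ factors})\quad.
\]
When $\mu$ is an open immersion, as it is for $(\GL_n,\Tr)$, we identify $\Sol(X)$ with the derived
stack of local systems on a circle bundle over $X$ (Theorem \ref{theo:circle}). Restriction along
any inclusion of regions which is a homotopy equivalence is then an equivalence. On a closed
surface the Euler number of this bundle is the number of faces, so the classical theory already
depends on the area globally.

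Section \ref{sec:class} contains our main result. The theory is locally constant if and only if
$\mu$ is an open immersion (Theorem \ref{theo:criterion}). For reductive $G$ over an algebraically
closed field, this happens if and only if $G$ is a product of general linear groups and $f$ is, up
to a constant, a sum of non-zero multiples of their traces (Theorem \ref{theo:list}). In
particular, no non-trivial semisimple group admits a locally constant action. On $\bbZ^d$ with
$d\geq 3$, local constancy fails for every non-trivial group (Proposition \ref{prop:higher}).

In Section \ref{sec:quantum} we quantize the observables of the $\GL_n$-model over $\bbK[\hbar]$.
We identify the resulting prefactorization algebra with an explicit family of spaces of rational
functions, in which the area of a disk is the maximal order of a pole (Theorem
\ref{theo:quantum}). The dependence on the area disappears modulo every power of $\hbar$, but it is
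present at every non-zero value of $\hbar$ (Corollary \ref{cor:area}). The questions we leave open
are listed in Remark \ref{rem:open}.

Several ingredients have a history. Theorem \ref{theo:formula} is a derived lattice form of the
description of $2$-dimensional Yang-Mills theory as a deformation of BF theory \cite{Witten}.
Theorem \ref{theo:circle} parallels the description by Atiyah and Bott \cite{AB} of Yang-Mills
connections through a central extension of the fundamental group. If $f$ is the character of a
representation, then $\mu$ is the generalized Cayley map of Kostant and Michor \cite{KM}.
Equivariant birational maps $G\dashrightarrow\g$ were studied through character lattices by Lemire,
Popov and Reichstein \cite{LPR}, and we use the same reduction to a maximal torus. Section
\ref{sec:quantum} relies on Migdal's character expansion \cite{Migdal}, whose coefficients for the
weight $e^{\Tr}$ appear in the chiral models of Kostov and Staudacher \cite{KS}. The bimodule used
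there is the $D$-module version of the simplest $\gamma$-sheaf of Braverman and Kazhdan \cite{BK}.
Its flatness, which we prove directly, is an instance of the exactness results of Gannon and
Ginzburg \cite{GG}.


\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:stacks}Mapping stacks and linear stacks}
We work with derived stacks \cite{TV} over a field $\bbK$ of characteristic zero. All fiber
products are derived. Let $G$ be an affine algebraic group with Lie algebra $\g$. We write
$g\cdot b$ for the coadjoint action and denote the adjoint and coadjoint quotients by
\[
Q\,:=\,[G/G]\quad,\qquad Y\,:=\,[\g^\ast/G]\quad.
\]
For a finite CW complex $\Lambda$, the mapping stack $\Map(\Lambda,-)$ depends only on the homotopy
type of $\Lambda$, and homotopy pushouts in $\Lambda$ become fiber products. We set
$\Loc_G(\Lambda):=\Map(\Lambda,\mathrm{B}G)$, so that $\Loc_G(S^1)\simeq Q$.

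Let $F=(\delta:F^0\to F^1)$ be a complex of vector bundles on a stack $\B$. Its total space
$\Tot(F)$ is the relative spectrum of $\Sym(F^\vee)$. The functor $\Tot$ sends quasi-isomorphisms
to equivalences and preserves fiber sequences. A cocycle $\beta$ in $F^0$ defines a section of
$\Tot(F)$. The Koszul resolution of the zero section shows that the zero locus
$\B\times_{0,\Tot(F),\beta}\B$ is the relative spectrum of
\begin{equation}\label{eqn:Koszul}
\Sym\big(F^{0\vee}[1]\oplus F^{1\vee}[2]\big)\quad,\qquad
\dd\xi^0=\beta\quad,\qquad\dd\xi^1=\delta\xi^0\quad,
\end{equation}
where the generators are assembled into an $F^0$-valued element $\xi^0$ and an $F^1$-valued element
$\xi^1$.

Now let $\Lambda$ be a finite graph with vertex set $\sv(\Lambda)$ and set $\se(\Lambda)$ of
oriented edges $e:s(e)\to t(e)$. The gauge group $\G(\Lambda)=G^{\sv(\Lambda)}$ acts on the scheme
of connections $\Con(\Lambda)=G^{\se(\Lambda)}$ by $T_e\mapsto U_{t(e)}^{-1}\,T_e\,U_{s(e)}$. The
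stack $\Loc_G(\Lambda)=[\Con(\Lambda)/\G(\Lambda)]$ is smooth and underived. It carries the
cellular cochain complex of the coadjoint local system,
\[
F_\Lambda\,:=\,\Big(\bigoplus_{v\in\sv(\Lambda)}\g^\ast\xrightarrow{~\delta~}
\bigoplus_{e\in\se(\Lambda)}\g^\ast\Big)\quad,\qquad
(\delta b)_e\,=\,T_e\cdot b_{s(e)}-b_{t(e)}\quad.
\]
Since $Y$ is a vector bundle over $\mathrm{B}G$ and $\Map(\Lambda,Y)$ is the equalizer of
$Y^{\sv(\Lambda)}\rightrightarrows Y^{\se(\Lambda)}$, we have a natural equivalence
$\Map(\Lambda,Y)\simeq\Tot(F_\Lambda)$ over $\Loc_G(\Lambda)$.

\subsection{\label{subsec:lattice}Lattice gauge theory on surfaces}
A \emph{cellulated surface} $X$ is an oriented surface, possibly with boundary, which is obtained
from polygons, called faces, by gluing some pairs of sides. It is compact unless stated otherwise,
and its \emph{area} is the number of faces. A \emph{region} in $X$ is a union of closed faces which
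is a subsurface. A \emph{disk} is a cellulated surface homeomorphic to a closed disk.

We orient the edges of the $1$-skeleton $\Gamma$ arbitrarily and write $\Con(X)$ and $\G(X)$ for
$\Con(\Gamma)$ and $\G(\Gamma)$. The sets of vertices and edges which do not lie in $\partial X$ are
denoted by $\sv^\circ(X)$ and $\se^\circ(X)$. Let $C=\bigsqcup_p\partial p$ be the disjoint union of
the boundaries of the polygons, with its attaching map $C\to\Gamma$. The vertices of $C$ are called
\emph{corners} and its edges are called \emph{sides}. Each side is oriented like its image in
$\Gamma$. An interior edge $e$ has two sides $e^+$ and $e^-$, which belong to the faces on its left
and on its right. For a corner $c$ of a face $p$, let $E_c\in G$ be the counterclockwise holonomy
around $\partial p$ based at $c$.

Fix a class function $f\in\O(G)^G$. The action is $S=\sum_p f(E_{c_p})$, where $c_p$ is any corner of
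$p$. The \emph{gradient} of $f$ is the morphism
\[
\mu\,:\,G\longrightarrow\g^\ast\quad,\qquad
\langle\mu(g),x\rangle\,=\,\tfrac{\dd}{\dd t}\big|_{t=0}\,f(g\,e^{tx})\quad.
\]
It is $G$-equivariant, so it induces a map $\mu:Q\to Y$. For the Wilson action $(G,f)=(\GL_n,\Tr)$,
it is the inclusion $\GL_n\subset\mathfrak{gl}_n\cong\mathfrak{gl}_n^\ast$. Put $B_c:=\mu(E_c)$. The
derivative of $S$ along $T_e\mapsto T_e\,e^{tx}$, for an interior edge $e$, is
$\langle\beta_e,x\rangle$ with
\[
\beta_e\,:=\,B_{s(e^+)}-B_{s(e^-)}\quad.
\]

\begin{defi}\label{def:Sol}
Let $\O(Z(X))$ be the commutative dg-algebra freely generated over $\O(\Con(X))$ by the components
of $\g^\ast$-valued elements $\xi_e$ of degree $-1$, for $e\in\se^\circ(X)$, and $\xi_v$ of degree
$-2$, for $v\in\sv^\circ(X)$, with differential
\begin{equation}\label{eqn:diff}
\dd\xi_e\,=\,\beta_e\quad,\qquad
\dd\xi_v\,=\,\sum_{t(e)=v}T_e\cdot\xi_e-\sum_{s(e)=v}\xi_e\quad.
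\end{equation}
Gauge transformations act by $\xi_e\mapsto U_{s(e)}^{-1}\cdot\xi_e$ and
$\xi_v\mapsto U_v^{-1}\cdot\xi_v$. The \emph{derived stack of solutions} is
$\Sol(X):=[Z(X)/\G(X)]$. For a region $V\subseteq X$, the inclusion of generators defines a
restriction map $\Sol(X)\to\Sol(V)$.
\end{defi}

The identity $\dd^2=0$ expresses the gauge invariance of $S$. For closed $X$, Definition
\ref{def:Sol} is the model for the derived critical locus of $S$ obtained in \cite{BSS}. It also
makes sense for unbounded rectangles in $\bbZ^2$. For $(\GL_n,\Tr)$ and a rectangle with sides of
length $\geq2$, the generators and relations are exactly those of \cite[Section 4]{BFS}. We allow
rectangles with sides of any length $\geq 1$.

\subsection{\label{subsec:lassos}Lasso bases}
Let $V$ be a disk of area $N$ and $v_0$ a boundary vertex. A \emph{lasso} is a loop at $v_0$ which
follows an edge path to a corner of a face, runs counterclockwise around that face and returns
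along the same path. A \emph{lasso basis} is a free basis $\ell_1,\dots,\ell_N$ of
$\pi_1(\Gamma,v_0)$, with one lasso for each face, such that traversing the lassos in this order
gives the boundary loop. Their holonomies $E_1,\dots,E_N$ satisfy
\[
S\,=\,f(E_1)+\dots+f(E_N)\quad,\qquad E_{\partial V}\,=\,E_N\cdots E_1\quad,
\]
where $E_{\partial V}$ is the boundary holonomy.

The graph $\Gamma$ is a deformation retract of $V$ punctured at the centers of its faces. Hence any
system of disjoint arcs from $v_0$ to the punctures yields a lasso basis. Given pairwise disjoint
disks $V_1,\dots,V_m\subseteq V$, we may push them slightly into the interior, join them to $v_0$ by
disjoint paths, and run all arcs which end in $V_i$ along the $i$-th path. This gives an
\emph{adapted} lasso basis: for each $i$ it contains a block of consecutive elements which is a
lasso basis of $V_i$, transported to $v_0$ along a single path.


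\section{\label{sec:dCrit}Derived critical loci as mapping stacks}

\subsection{Description of $\Sol(X)$}
Let $X$ be a cellulated surface and $\B:=\Loc_G(\Gamma)$. By \eqref{eqn:Koszul} and
\eqref{eqn:diff}, the stack $\Sol(X)$ is the zero locus of $\beta=(\beta_e)$ in the complex
\[
K\,:=\,\Big(\bigoplus_{e\in\se^\circ(X)}\g^\ast\xrightarrow{~\delta~}
\bigoplus_{v\in\sv^\circ(X)}\g^\ast\Big)\quad,\qquad
(\delta\eta)_v\,=\,\sum_{t(e)=v}T_e\cdot\eta_e-\sum_{s(e)=v}\eta_e\quad,
\]
of vector bundles on $\B$. The holonomies at the two ends of a side over $e$ are conjugate by $T_e$.
Since $\mu$ is equivariant, $B=(B_c)$ is a cocycle in $F_C^0$. It defines a section
\[
\gamma\,:\,\Loc_G(C)\longrightarrow\Tot(F_C)\simeq\Map(C,Y)\quad.
\]
We use the symbol $F_C$ also for the pullback of this complex to $\B$. It contains $F_\Gamma$ as a
subcomplex of subbundles, because $C\to\Gamma$ is surjective on vertices and edges. The next lemma
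is a cellular form of Poincar\'e-Lefschetz duality.

\begin{lem}\label{lem:duality}
The formulas
\[
q^0(b)_e\,=\,b_{s(e^+)}-b_{s(e^-)}\quad,\qquad
q^1(a)_v\,=\,\sum_{t(e)=v}\big(a_{e^+}-a_{e^-}\big)
\]
define a quasi-isomorphism $q:F_C/F_\Gamma\to K$, and $q^0(B)=\beta$.
\end{lem}
\begin{proof}
For $b\in F_C^0$, $a\in F_C^1$ and $e\in\se^\circ(X)$, consider the jumps
\[
j^s(b)_e=b_{s(e^+)}-b_{s(e^-)}\quad,\qquad j^t(b)_e=b_{t(e^+)}-b_{t(e^-)}\quad,\qquad
j(a)_e=a_{e^+}-a_{e^-}\quad.
\]
They satisfy $j(\delta b)=T\cdot j^s(b)-j^t(b)$, and $j$ identifies $F_C^1/F_\Gamma^1$ with
$\bigoplus_{e\in\se^\circ(X)}\g^\ast$. Let $J=\bigoplus_{e\in\se^\circ(X)}(\g^\ast\oplus\g^\ast)$ and
define $\sigma:J\to K^1$ by $\sigma(u,w)_v=\sum_{t(e)=v}w_e-\sum_{s(e)=v}u_e$.

The corners at a vertex $v$ are arranged along a circle if $v$ is interior, and along a path
otherwise. Consecutive corners are separated by an end of an interior edge. Going counterclockwise
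around $v$, the successive differences of $b$ are the $j^s(b)_e$ with $s(e)=v$ and the $-j^t(b)_e$
with $t(e)=v$. These differences determine $b$ at $v$ up to a constant. They are arbitrary on a
path, and on a circle their only constraint is that they sum to zero. Hence
\begin{equation}\label{eqn:link}
0\longrightarrow F_C^0/F_\Gamma^0\xrightarrow{~(j^s,\,j^t)~}J\xrightarrow{~\sigma~}K^1
\longrightarrow0
\end{equation}
is exact. Now consider the isomorphism $K^0\oplus F_C^1/F_\Gamma^1\to J$ given by
$(\eta,a)\mapsto(\eta,\,T\cdot\eta-j(a))$. It sends $(q^0b,\delta b)$ to $(j^sb,j^tb)$, and
$\sigma(\eta,\,T\cdot\eta-j(a))=\delta\eta-q^1a$. It therefore identifies \eqref{eqn:link} with
\[
0\longrightarrow F_C^0/F_\Gamma^0\xrightarrow{~(q^0,\,\delta)~}K^0\oplus F_C^1/F_\Gamma^1
\xrightarrow{~\delta-q^1~}K^1\longrightarrow0\quad.
\]
Thus $q$ is a cochain map with acyclic cone. The last claim is the definition of $\beta$.
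\end{proof}

\begin{theo}\label{theo:formula}
For every $G$, $f$ and $X$ there is an equivalence
\begin{equation}\label{eqn:formula}
\Sol(X)\,\simeq\,\Map(\Gamma,Y)\times_{\Map(C,Y),\,\gamma}\Loc_G(C)\quad,
\end{equation}
which is natural with respect to restriction to regions.
\end{theo}
\begin{proof}
Since $\gamma$ is a section over $\Loc_G(C)$, the right-hand side is
$\Tot(F_\Gamma)\times_{\Tot(F_C),B}\B$. By Lemma \ref{lem:duality}, $F_\Gamma\to F_C\to K$ is a fiber
sequence, so $\Tot(F_\Gamma)\simeq\B\times_{0,\Tot(K),q}\Tot(F_C)$. Pasting the two pullback squares
and using $q^0(B)=\beta$, we obtain $\B\times_{0,\Tot(K),\beta}\B=\Sol(X)$.

Restriction to a region $V$ acts on $F_\Gamma$, $F_C$ and $K$ by forgetting components. This commutes
strictly with all maps above, because an interior edge or vertex of $V$ has the same adjacent sides
and corners in $V$ as in $X$.
\end{proof}

Let $G^{(N)}:=G\times_{\g^\ast}\cdots\times_{\g^\ast}G$ be the derived fiber product of $N$ copies of
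$\mu$.

\begin{cor}\label{cor:disk}
If $V$ is a disk of area $N$, then $\Sol(V)\simeq[G^{(N)}/G]$. For an inclusion of disks
$V\subseteq V'$ of areas $N\leq N'$, these equivalences can be chosen so that the restriction map is
induced by the projection $G^{(N')}\to G^{(N)}$ onto $N$ of the factors.
\end{cor}
\begin{proof}
A lasso basis selects a corner $c_p$ in each face and exhibits $\Gamma$ as the homotopy pushout of
$\ast\leftarrow\{c_p\}_p\to C$. Hence $\Map(\Gamma,Y)\simeq Y\times_{Y^N}\Map(C,Y)$. The composite of
$\gamma$ with evaluation at the $c_p$ is $\mu^N:\Loc_G(C)\simeq Q^N\to Y^N$. Theorem
\ref{theo:formula} gives $\Sol(V)\simeq Y\times_{Y^N}Q^N\simeq[G^{(N)}/G]$. For the second claim, take a
lasso basis of $V'$ adapted to $V$ and move its base point to that of $V$. The pushout diagram for
$V$ is then a subdiagram of the one for $V'$.
\end{proof}

\subsection{Circle bundles}
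Let $\alpha:C\times S^1\to C$ be the action which rotates each $\partial p$ counterclockwise, and let
$\widetilde X$ be the double mapping cylinder of
\[
\Gamma\times S^1\longleftarrow C\times S^1\xrightarrow{~\alpha~}C\quad.
\]
The mapping cylinder of $\alpha$ over a face $p$ is a solid torus $p\times S^1$, and it is attached by
a clutching function of degree one. Thus $\widetilde X\to X$ is a circle bundle. For a suitable
orientation of the fibers, its Euler class is represented by the cocycle with value $1$ on every
face. The construction commutes with restriction to regions, and
\[
\Loc_G(\widetilde X)\,\simeq\,\Map(\Gamma,Q)\times_{\Map(C,Q),\,\alpha^\ast}\Loc_G(C)\quad.
\]
The map $\alpha^\ast$ equips a local system on $C$ with the automorphism $(E_c)_c$. It follows that
$\gamma\simeq\Map(C,\mu)\circ\alpha^\ast$, face by face. Indeed, both maps have an underived source, so
they are determined by their classical truncations, and these are given by the same formula.
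Theorem \ref{theo:formula} now provides a natural map
\[
\Psi_X\,:\,\Loc_G(\widetilde X)\longrightarrow\Sol(X)\quad.
\]
Let $G_\et\subseteq G$ be the open subset on which $\mu$ is \'etale. Let
$\Loc_G^\et(\widetilde X)$ be the open substack of local systems whose holonomy along the fibers lies
in $G_\et$.

\begin{theo}\label{theo:circle}
The restriction of $\Psi_X$ to $\Loc_G^\et(\widetilde X)$ is an open immersion. If $\mu$ is an open
immersion, then $\Psi_X:\Loc_G(\widetilde X)\to\Sol(X)$ is an equivalence.
\end{theo}
\begin{proof}
Put $Q'=[G_\et/G]$. Let $\Sol'\subseteq\Sol(X)$ be the open substack on which all $E_c$ lie in $G_\et$.
The map $\Loc_G^\et(\widetilde X)\to\Sol'$ is a base change of
\[
\theta\,:\,\Map(\Gamma,Q')\longrightarrow\Map(\Gamma,Y)\times_{\Map(C,Y)}\Map(C,Q')\quad.
\]
As $C\to\Gamma$ is surjective on connected components, $\Gamma$ is obtained from $C$, up to homotopy,
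by attaching finitely many cells of dimension $k\geq1$. Therefore $\theta$ is a composite of base
changes of the maps
\[
Q'\longrightarrow Y\times_{\Map(S^{k-1},Y)}\Map(S^{k-1},Q')\quad,\qquad k\geq1\quad,
\]
which are the iterated diagonals of $Q'\to Y$. This morphism is representable and \'etale. Its
diagonal is thus an open immersion and its higher diagonals are equivalences, which proves the
first claim. If $\mu$ is an open immersion, then $Q'=Q$ and $\Sol'=\Sol(X)$, and the first diagonal is
an equivalence as well.
\end{proof}

\begin{cor}\label{cor:global}
\begin{itemize}
\item[(a)] Suppose that $\mu$ is an open immersion. If the inclusion of a region $V\subseteq X$ is a
homotopy equivalence, then $\Sol(X)\to\Sol(V)$ is an equivalence. For every disk $V$ we have
$\Sol(V)\simeq[G/G]$.
\item[(b)] Let $(G,f)=(\GL_n,\Tr)$ and let $X$ be closed and connected of area $N$. The derived
critical locus of $S$ is the derived stack of rank $n$ local systems on the circle bundle of Euler
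number $N$ over $X$. Over an algebraic closure of $\bbK$ it has at least $N$ connected components,
and exactly $N$ if $n=1$.
\end{itemize}
\end{cor}
\begin{proof}
In (a), the map $\widetilde V\to\widetilde X$ is a homotopy equivalence, and $\widetilde V\simeq S^1$
if $V$ is a disk. In (b), the group $\pi_1(\widetilde X)$ is generated by elements $a_i,b_i$ and a
central element $z$, subject to $\prod_i[a_i,b_i]=z^N$. In any representation $\det z$ is an $N$-th
root of unity. Every such root $\zeta$ occurs, with $a_i=b_i=1$ and
$z=\mathrm{diag}(\zeta,1,\dots,1)$. For $n=1$ the representations with given $z$ form a torus.
\end{proof}

\begin{rem}
Davison conjectured that the fundamental group algebra of a compact orientable aspherical circle
bundle is a superpotential algebra \cite[Conjecture 7.1.1]{Davison}. He treated trivial circle
bundles over surfaces, and Mistry \cite{Mistry} treated mapping tori of finite order automorphisms.
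Corollary \ref{cor:global}(b) is a counterpart for non-zero Euler number at the level of stacks of
representations. The Donaldson-Thomas theory of these stacks has been studied by Kinjo \cite{Kinjo}
through a twisted form of dimensional reduction.
\end{rem}


\section{\label{sec:class}Classification of locally constant theories}
We call the theory $(G,f)$ \emph{locally constant} if $\Sol(V')\to\Sol(V)$ is an equivalence for all
inclusions $V\subseteq V'$ of rectangles in $\bbZ^2$, bounded or not.

\begin{theo}\label{theo:criterion}
For an affine algebraic group $G$ and a class function $f$, the following are equivalent.
\begin{itemize}
\item[(i)] The theory $(G,f)$ is locally constant.
\item[(ii)] The map $\Sol(V')\to\Sol(V)$ is an equivalence for some proper inclusion of disks
$V\subsetneq V'$.
\item[(iii)] The pullback functor $\QCoh(\Sol(V))\to\QCoh(\Sol(V'))$ is an equivalence for some proper
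inclusion of disks $V\subsetneq V'$.
\item[(iv)] The gradient $\mu:G\to\g^\ast$ is an open immersion.
\end{itemize}
In this case (ii) and (iii) hold for all inclusions of disks.
\end{theo}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. By Corollary \ref{cor:disk}, the
restriction map $\pi:\Sol(V')\to\Sol(V)$ is affine. If $\pi^\ast$ is an equivalence, then so is the
unit $\O\to\pi_\ast\O$, and hence so is $\pi$. This gives (iii)$\Rightarrow$(ii).

Assume (ii). By Corollary \ref{cor:disk} and base change along $\ast\to\mathrm{B}G$, the projection
$G^{(N')}\to G^{(N)}$ is an equivalence for some $N'>N\geq1$. Let $g$ be a geometric point of $G$ and
let $\Phi_g$ be the derived fiber of $\mu$ over $\mu(g)$. The fiber of the projection over
$(g,\dots,g)$ is $\Phi_g^{N'-N}$. Since $\Phi_g$ contains the point $g$, it is a retract of this
power, so it is a point. In particular $g$ is the only preimage of $\mu(g)$, and the tangent complex
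$T_gG\to\g^\ast$ of $\Phi_g$ is acyclic. Thus $\mu$ is \'etale and injective on geometric points, which
is (iv).

Assume (iv). Corollary \ref{cor:global}(a) covers all inclusions of disks, and in particular all
bounded rectangles. Let $V$ be an unbounded rectangle and $V_1\subseteq V$ a bounded one. Choose an
exhaustion $V_1\subseteq V_2\subseteq\cdots$ of $V$ by bounded rectangles, a vertex $v_0\in V_1$, and
nested spanning trees $\tau_k$ of the $1$-skeleta of the $V_k$, with union $\tau$. Let
$Z^\tau(V)\subseteq Z(V)$ be obtained by setting $T_e=1$ for all $e\in\tau$. Gauge transformations which
are trivial at $v_0$ act freely, and the action identifies $Z(V)$ with
$Z^\tau(V)\times\prod_{v\neq v_0}G$. Hence $\Sol(V)\simeq[Z^\tau(V)/G]$. In the same way
$\Sol(V_k)\simeq[Z^{\tau_k}(V_k)/G]$, compatibly with restriction. By the bounded case, all inclusions
$\O(Z^{\tau_k}(V_k))\subseteq\O(Z^{\tau_{k+1}}(V_{k+1}))$ are quasi-isomorphisms. Their union is
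$\O(Z^\tau(V))$, so $\Sol(V)\to\Sol(V_1)$ is an equivalence. For any $V\subseteq V'$ we restrict both
stacks to a bounded rectangle in $V$ and obtain (i) by $2$-out-of-$3$.
\end{proof}

The functors in (iii) are the $1$-ary operations of the prefactorization algebra of
\cite[Section 5]{BFS}, so the same criterion decides when it is locally constant. For reductive
groups the criterion can be solved completely. We begin with tori.

\begin{lem}\label{lem:torus}
Let $\bbK$ be algebraically closed and let $f$ be a function on a torus $H$ whose gradient
$\mu:H\to\h^\ast$ is an open immersion. Then $f=a_0+\sum_i a_i\,z_i$, where $z_1,\dots,z_r$ is a basis of
the character lattice and $a_1,\dots,a_r\in\bbK^\times$.
\end{lem}
\begin{proof}
We identify $H$ with its image. As $H$ is affine, its complement in $\h^\ast$ has pure codimension
one. Let $u_1,\dots,u_r$ be irreducible polynomials defining the components of this complement. They
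form a basis of $\O(H)^\times/\bbK^\times$. Every unit on a torus is a multiple of a character, so after
rescaling the functions $z_i:=u_i|_H$ form a basis of the character lattice.

Let $y_1,\dots,y_r$ be the linear coordinates on $\h^\ast$ with respect to the basis of invariant forms
$\dd z_i/z_i$. By the definition of $\mu$ we have $\dd f=\sum_i y_i\,\dd u_i/u_i$. This form is closed,
which means that
\[
u_j\,\frac{\partial u_i}{\partial y_j}\,=\,u_i\,\frac{\partial u_j}{\partial y_i}\quad.
\]
For $i\neq j$ the polynomials $u_i$ and $u_j$ are coprime. So $u_i$ divides $\partial u_i/\partial y_j$,
which must then vanish for degree reasons. Thus $u_i$ is an irreducible polynomial in $y_i$ alone,
hence of degree one. We get $z_i\,\partial f/\partial z_i=y_i=a_iz_i+b_i$ with $a_i\neq0$. The left-hand
side is a Laurent polynomial without constant term, so $b_i=0$ and the claim follows.
\end{proof}

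\begin{theo}\label{theo:list}
Let $\bbK$ be algebraically closed and let $G$ be reductive, not necessarily connected. The theory
$(G,f)$ is locally constant if and only if there is an isomorphism
$G\cong\GL_{n_1}\times\cdots\times\GL_{n_m}$, with $m\geq 0$, under which
\[
f(g_1,\dots,g_m)\,=\,a_0+a_1\Tr g_1+\dots+a_m\Tr g_m\quad,\qquad
a_0\in\bbK~,\quad a_1,\dots,a_m\in\bbK^\times\quad.
\]
\end{theo}
\begin{proof}
For such $f$ the gradient $(g_k)\mapsto(a_kg_k)$ is an open immersion, so Theorem
\ref{theo:criterion} applies. Conversely, suppose that $\mu$ is an open immersion. Then $G$ is
connected. Let $H$ be a maximal torus with Weyl group $W$. Passing to $H$-fixed points turns $\mu$
into an open immersion $H=G^H\to(\g^\ast)^H\cong\h^\ast$, which is the gradient of $f|_H$. By Lemma
\ref{lem:torus}, $f|_H$ is a constant plus a combination of a basis $z_1,\dots,z_r$ of the character
lattice, with non-zero coefficients. Since $f|_H$ is $W$-invariant, $W$ permutes the $z_i$ and the
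coefficients are constant on its orbits.

We write the character lattice additively. The reflection $s_\alpha$ in a root $\alpha$ is a
permutation of the $z_i$ which fixes a hyperplane, so it is a transposition $(i\,j)$. For every $k$ we
have $z_k-s_\alpha z_k=\langle z_k,\alpha^\vee\rangle\,\alpha$. Since $z_i-z_j$ is primitive, this forces
\[
(\alpha,\alpha^\vee)\,=\,\pm\,(z_i-z_j,\,z_i^\vee-z_j^\vee)\quad,
\]
where $(z_k^\vee)$ is the dual basis. Being generated by transpositions, $W$ is the product of the
symmetric groups of its orbits. The set of roots is $W$-stable, so it consists of all $z_i-z_j$ with
$i\neq j$ in a common orbit. This is the root datum of $\prod_k\GL_{n_k}$, where the $n_k$ are the sizes
of the orbits. By the isomorphism theorem for reductive groups, there is an isomorphism
$G\cong\prod_k\GL_{n_k}$ which takes the $z_i$ to the diagonal entries. Then $f$ has the stated form on
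$H$, and hence on $G$ because the conjugates of $H$ are dense.
\end{proof}

\begin{ex}
For $(\mathrm{SL}_2,\Tr)$, write $g=t+b$ with $t$ scalar and $b$ traceless. Then $\mu(g)=b$, and
$G^{(N)}$ is cut out by the equations $t_1^2=\dots=t_N^2=1-\det b$. The stack of solutions on a disk of
area $N$ therefore has $2^{N-1}$ irreducible components. The action $\Tr g+\Tr g^{-1}$ on $\GL_n$, which
is the usual one for unitary groups, is not locally constant either.

These failures are invisible in perturbation theory around the trivial connection. If $f$ is the
character of a faithful representation of a connected complex reductive group, then $1\in G_\et$ by
\cite[Propositions 2.2 and 2.4]{KM}. By Theorem \ref{theo:circle}, the functor $\Sol$ on disks then
has a locally constant open subfunctor, with value $[G_\et/G]$, which contains the trivial
connection.
\end{ex}

It remains to consider higher dimensions. For a box $V\subset\bbZ^d$, let $S$ be the sum of $f$ over
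the holonomies of all plaquettes in $V$, parallel plaquettes being oriented alike. Define $\Sol(V)$ by
\eqref{eqn:diff}, with generators $\xi_e$ and $\xi_v$ for the edges and vertices not in $\partial V$,
and with $\beta_e$ the derivative of $S$ in $T_e$.

\begin{propo}\label{prop:higher}
If $d\geq3$ and $G$ is non-trivial, then $\Sol$ is not locally constant on boxes in $\bbZ^d$, for any
$f$.
\end{propo}
\begin{proof}
The trivial connection is a point of $\Sol(V)$, because the two plaquettes which contain an interior
edge in a given coordinate plane contribute $\mu(1)$ and $-\mu(1)$ to $\beta_e$. The tangent complex at
this point has Euler characteristic
\[
\dim G\,\big(-|\sv(V)|+|\se(V)|-|\se^\circ(V)|+|\sv^\circ(V)|\big)\,=\,
\dim G\,\big(|\se(\partial V)|-|\sv(\partial V)|\big)\quad.
\]
Every vertex of $\partial V$ lies on at least three edges of $\partial V$, so the last bracket is at
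least $|\sv(\partial V)|/2$. This is unbounded as $V$ grows, which settles the case $\dim G>0$. If $G$ is
finite, then the geometric points of $\Sol(V)$ form a groupoid of cardinality
$|G|^{|\se(V)|-|\sv(V)|}$, which is unbounded too.
\end{proof}


\section{\label{sec:quantum}Prefactorization algebra of quantum observables}

\subsection{Batalin-Vilkovisky quantization}
From now on $(G,f)=(\GL_n,\Tr)$. The classical observables on a disk $V$ are the derived functions
$\O(Z(V))^{\G(V)}$ on $\Sol(V)$, i.e.\ the endomorphisms of the unit object of $\QCoh(\Sol(V))$. We
quantize them by adding a Batalin-Vilkovisky Laplacian to the differential, following \cite{CG}. On
the lattice this needs no renormalization.

Let $\Omega_V$ be the relative de Rham complex of $\Con(V)\to\Con(\partial V)$, shifted so that the top
forms sit in degree $0$. Let $\omega\in\Omega_V^0$ be the product of the Haar forms of the interior
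edges. We regard the components of $\xi_e$ as left-invariant vector fields in the variable $T_e$.
Contraction with $\omega$ then gives a $\G(V)$-equivariant isomorphism of graded vector spaces
\begin{equation}\label{eqn:forms}
\O(Z(V))\,\cong\,\Omega_V\otimes\Sym\Big(\bigoplus_{v\in\sv^\circ(V)}\g[2]\Big)\quad.
\end{equation}
Fix a basis $(x_a)$ of $\g$ with structure constants $c_{ab}^c$. Let $\rho_{v,a}$ be the vector field
generating the gauge transformation $x_a$ at $v$, and let $\partial_{v,a}$ be the derivative with
respect to the component $\xi_{v,a}$ of $\xi_v$. Under \eqref{eqn:forms}, the differential
\eqref{eqn:diff} becomes
\[
\dd\,=\,\dR S\wedge(-)+\kappa\quad,\qquad
\kappa\,:=\,-\sum_{v,a}\iota_{\rho_{v,a}}\,\partial_{v,a}\quad.
\]
We define $\Delta$ as the operator which corresponds to $\dR$.

Cartan's formula gives $(\dd+\hbar\Delta)^2=-\hbar\sum_{v,a}\partial_{v,a}\,\mathrm{Lie}_{\rho_{v,a}}$. On
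gauge invariant elements, $\mathrm{Lie}_{\rho_{v,a}}$ agrees up to sign with the adjoint action
$\sum_{b,c}c_{ab}^c\,\xi_{v,c}\,\partial_{v,b}$. The operator
$\sum_{a,b,c}c_{ab}^c\,\partial_{v,a}\,\xi_{v,c}\,\partial_{v,b}$ vanishes, since $c_{ab}^c$ is
antisymmetric in $a,b$ and $\sum_ac_{ab}^a=0$. Hence the following is a cochain complex.

\begin{defi}
The complex of \emph{quantum observables} on a disk $V$ is
\[
\Obs(V)\,:=\,\big(\O(Z(V))^{\G(V)}[\hbar]\,,\,\dd+\hbar\Delta\big)\quad.
\]
\end{defi}

We have $\Delta=\sum_e\Delta_e$, where $\Delta_e$ acts only on the variables $T_e$ and $\xi_e$ and
annihilates all elements which do not involve $\xi_e$. For pairwise disjoint disks
$V_1,\dots,V_m\subseteq V$, multiplication therefore defines a cochain map
\begin{equation}\label{eqn:product}
\Obs(V_1)\otimes_{\bbK[\hbar]}\cdots\otimes_{\bbK[\hbar]}\Obs(V_m)\longrightarrow\Obs(V)\quad.
\end{equation}
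These maps are associative, unital and symmetric. They make $\Obs$ a prefactorization algebra on the
disks in any cellulated surface, and in particular an algebra over the operad of
\cite[Definition 5.1]{BFS}.

\subsection{Expectation values and area dependence}
For a partition $\lambda$ with at most $n$ parts, let $\pi_\lambda$ be the irreducible representation of
$\GL_n$ with highest weight $\lambda$. We denote its character by $\chi_\lambda$ and put
$l_i=\lambda_i+n-i$. Let $\int$ be the normalized invariant functional on the functions on a power of
$G$. The expectation value of $O\in\Obs(V)^0=\O(\Con(V))^{\G(V)}[\hbar]$ with boundary condition
$\lambda$ is
\[
\langle O\rangle_\lambda\,:=\,
\frac{\int O\,e^{S/\hbar}\,\chi_\lambda(E_{\partial V}^{-1})}
{\int e^{S/\hbar}\,\chi_\lambda(E_{\partial V}^{-1})}\quad.
\]
By Appendix \ref{app:reduction}, both integrals may be computed in the variables $E_1,\dots,E_N$ of a
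lasso basis. Rescaling all $E_i$ at once shows that only finitely many terms of the exponential
series contribute. We will see below that the denominator is a unit in $\bbK[\hbar^{\pm1}]$.

Let $A=\bbK[\hbar][y_1,\dots,y_n]^{\Sigma_n}$ be the ring of symmetric polynomials. Inside its field of
fractions we define the $A$-modules
\begin{equation}\label{eqn:RN}
R_N\,:=\,\bigcup_{k\geq0}D_k^{-N}\,A\quad,\qquad
D_k\,:=\,\prod_{i=1}^n\prod_{j=1}^k(y_i+j\hbar)\quad.
\end{equation}
They satisfy $R_{N_1}\cdots R_{N_m}\subseteq R_N$ whenever $N_1+\dots+N_m\leq N$. For $r\in R_N$, let
$r|_\lambda\in\bbK[\hbar^{\pm1}]$ be its value at $y_i=\hbar\,l_i$. By Zariski density, these values
determine $r$.

\begin{theo}\label{theo:quantum}
Let $V$ be a disk of area $N$. For every $O\in\Obs(V)^0$ there is a unique $\langle O\rangle\in R_N$ with
$\langle O\rangle|_\lambda=\langle O\rangle_\lambda$ for all $\lambda$. Extended by zero in negative degrees,
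this defines a quasi-isomorphism
\[
\langle-\rangle\,:\,\Obs(V)\xrightarrow{~\sim~}R_N\quad,
\]
which takes the products \eqref{eqn:product} to the multiplication of rational functions.
\end{theo}
\begin{proof}
Let $\U$ be the $\bbK[\hbar]$-algebra generated by $\g$ with the relations $xx'-x'x=\hbar\,[x,x']$. It
acts in each representation $\pi_\lambda$ by $x\mapsto\hbar\,\pi_\lambda(x)$. The Harish-Chandra
isomorphism identifies $\U^G$ with $A$, in such a way that $a\in A$ acts by the scalar $a|_\lambda$.
Conjugating the invariant vector fields on $G$ with $e^{\Tr/\hbar}$ makes $M:=\O(G)[\hbar]$ a
$G$-equivariant $\U$-bimodule,
\begin{align*}
(x\,\phi)(E)\,&=\,\hbar\,\tfrac{\dd}{\dd t}\big|_{t=0}\,\phi(E\,e^{tx})+\Tr(xE)\,\phi(E)\quad,\\
(\phi\,x)(E)\,&=\,\hbar\,\tfrac{\dd}{\dd t}\big|_{t=0}\,\phi(e^{tx}E)+\Tr(xE)\,\phi(E)\quad.
\end{align*}
We show in Appendix \ref{app:reduction} that a lasso basis gives an isomorphism
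\begin{equation}\label{eqn:reduction}
\mathsf{H}^\bullet\big(\Obs(V)\big)\,\cong\,
\mathsf{H}^\bullet\big(M\otimes^{\mathbb{L}}_\U\cdots\otimes^{\mathbb{L}}_\U M\big)^G
\qquad(N\text{ factors})\quad.
\end{equation}
In degree $0$, it sends an observable to its class as a function of $E_1,\dots,E_N$.

We first compute the right-hand side. The bimodule $M$ is the increasing union of the sub-bimodules
$M_k=\det^{-k}\,\bbK[\hbar][E_{ab}]$. The map $\U\to M_k$, $u\mapsto u\,\det^{-k}$, respects the
Poincar\'e-Birkhoff-Witt filtration and the filtration by polynomial degree. Its associated graded map
is the isomorphism $\Sym(\g)[\hbar]\to\bbK[\hbar][E_{ab}]$ given by $x\mapsto\Tr(xE)$, so it is
bijective. As $\det^{-k}$ is a class function, it commutes with the action of $\g$. Hence $M_k\cong\U$ as
equivariant bimodules. It follows that $M$ is flat on both sides, and that its $N$-th tensor power is
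the colimit of the bimodules $\U\,\varepsilon_k\cong\U$ generated by
$\varepsilon_k:=(\det^{-k})^{\otimes N}$. Therefore $\Obs(V)$ has cohomology only in degree $0$, and
\begin{equation}\label{eqn:colim}
\mathsf{H}^0\big(\Obs(V)\big)\,\cong\,\mathrm{colim}_k\,A\,\varepsilon_k\quad.
\end{equation}

We now compute expectation values. By Schur-Weyl duality,
$(\Tr E)^k=\sum_{|\lambda|=k}d_\lambda\,\chi_\lambda(E)$, where $d_\lambda$ is the dimension of the
irreducible representation of the symmetric group labeled by $\lambda$. The formulas of Frobenius and
Weyl \cite[Lectures 4 and 6]{FH} state that
\[
d_\lambda\,=\,|\lambda|!\,\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}\quad,\qquad
\dim\pi_\lambda\,=\,\frac{\prod_{i<j}(l_i-l_j)}{\prod_i(n-i)!}\quad.
\]
Together with Schur orthogonality they give
\[
\int e^{\Tr E/\hbar}\,\pi_\lambda(E^{-1})\,=\,c_\lambda\,\id\quad,\qquad
c_\lambda\,=\,\hbar^{-|\lambda|}\prod_{i=1}^n\frac{(n-i)!}{l_i!}\quad.
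\]
For $\phi\in M$ put $\widehat\phi:=c_\lambda^{-1}\int\phi(E)\,e^{\Tr E/\hbar}\,\pi_\lambda(E^{-1})$. Then
$\widehat1=\id$, and the invariance of $\int$ implies
$\widehat{x\phi}=\hbar\,\pi_\lambda(x)\,\widehat\phi$ and
$\widehat{\phi x}=\widehat\phi\;\hbar\,\pi_\lambda(x)$. Multiplying $\pi_\lambda$ by $\det^k$ adds $k$ to each
part of $\lambda$, so
\[
\widehat{\det{}^{-k}}\,=\,\frac{c_{\lambda+(k,\dots,k)}}{c_\lambda}\,\id\,=\,D_k^{-1}\big|_\lambda\,\id\quad.
\]
For a function $\Phi$ of $E_1,\dots,E_N$, define
\[
I_\lambda(\Phi)\,:=\,c_\lambda^{-N}\int\Phi\,e^{S/\hbar}\,\pi_\lambda(E_1^{-1})\cdots\pi_\lambda(E_N^{-1})\quad.
\]
Since $I_\lambda(\phi_1\otimes\cdots\otimes\phi_N)=\widehat\phi_1\cdots\widehat\phi_N$, this descends to a
bimodule map on $M\otimes_\U\cdots\otimes_\U M$. Recall that $E_{\partial V}^{-1}=E_1^{-1}\cdots E_N^{-1}$.
Taking the trace of $I_\lambda(1)=\id$ shows that the denominator of $\langle-\rangle_\lambda$ equals
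$c_\lambda^N\dim\pi_\lambda$. If $\Phi$ is $G$-invariant, then $I_\lambda(\Phi)$ is a scalar by Schur's lemma,
and taking traces gives
\begin{equation}\label{eqn:scalar}
I_\lambda(\Phi)\,=\,\langle\Phi\rangle_\lambda\,\id\quad.
\end{equation}
Thus $\langle-\rangle_\lambda$ factors through \eqref{eqn:colim} and sends $a\,\varepsilon_k$ to
$(a\,D_k^{-N})|_\lambda$. This proves that $\langle-\rangle$ exists and maps each $A\,\varepsilon_k$
bijectively onto $D_k^{-N}A$. It is therefore an isomorphism from \eqref{eqn:colim} to $R_N$.

Finally, let $O_i\in\Obs(V_i)^0$ for pairwise disjoint disks $V_i\subseteq V$. The definition of
$\langle-\rangle$ involves no choices, so we may use an adapted lasso basis. By gauge invariance, $O_i$ is
then a $G$-invariant function of the $i$-th block of consecutive variables. The integral
$I_\lambda(O_1\cdots O_m)$ factorizes. The $i$-th block contributes $\langle O_i\rangle_\lambda\,\id$ by
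\eqref{eqn:scalar}, and each remaining variable contributes $\widehat1=\id$. Hence
$\langle O_1\cdots O_m\rangle=\langle O_1\rangle\cdots\langle O_m\rangle$.
\end{proof}

\begin{cor}\label{cor:area}
Let $V\subsetneq V'$ be disks and consider the map $\Obs(V)\to\Obs(V')$.
\begin{itemize}
\item[(a)] It is a quasi-isomorphism modulo $\hbar^m$, for every $m\geq1$.
\item[(b)] After setting $\hbar=h$ for any $h\in\bbK^\times$, it is injective but not surjective on
cohomology. The area of $V$ is the largest order of a pole along $y_1=-h$ among the expectation values
of observables on $V$.
\end{itemize}
\end{cor}
\begin{proof}
Both $\Obs(V)$ and $R_N$ are bounded above and flat over $\bbK[\hbar]$, so the quasi-isomorphism of
Theorem \ref{theo:quantum} is preserved by base change. For every $h\in\bbK$ the polynomials
$D_k|_{\hbar=h}$ are non-zero, whence
\[
R_N/(\hbar-h)\,\cong\,\bigcup_{k\geq0}\big(D_k|_{\hbar=h}\big)^{-N}\,\bbK[y]^{\Sigma_n}
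\,\subseteq\,\bbK(y)\quad.
\]
For $h=0$ this is $\bbK[y]^{\Sigma_n}[(y_1\cdots y_n)^{-1}]$, independently of $N\geq1$. Induction on $m$
and the five lemma give (a). For $h\neq0$ and $k\geq1$, the polynomial $D_k|_{\hbar=h}$ vanishes to order
exactly one along $y_1=-h$. This gives (b).
\end{proof}

A pole of maximal order is attained by a Wilson loop along the boundary, which obeys the area law
$\langle\det E_{\partial V}^{-1}\rangle=\prod_i(y_i+\hbar)^{-N}$. By Corollary \ref{cor:area}(a), this
observable is equivalent, to any finite order in $\hbar$, to one supported on a single face. For $N>1$
no such equivalence exists at a non-zero value of $\hbar$.

\begin{rem}\label{rem:open}
Three questions remain open. First, Theorem \ref{theo:criterion} holds for all affine algebraic groups,
but we have made it into a list only for reductive ones. Other examples exist, such as the group of
units of a symmetric Frobenius algebra with its trace form. A complete list would have to include, for
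vector groups, all polynomials whose gradient is an automorphism. Second, we have not compared the
shifted symplectic structures on the two sides of Theorem \ref{theo:circle}. Third, we have quantized
the derived functions on $\Sol(V)$, but not the dg-categories $\QCoh(\Sol(V))$, whose quantization is
also asked for in \cite[Remark 5.4]{BFS}.
\end{rem}


\appendix
\section{\label{app:reduction}Cohomology computation for Theorem \ref{theo:quantum}}
We prove \eqref{eqn:reduction}. Fix a lasso basis of $V$ at $v_0$, and a spanning tree $\tau$ of $\Gamma$
which contains all boundary edges but one. For a vertex $v\neq v_0$, let $h_v$ be the parallel transport
along $\tau$ from $v_0$ to $v$. We collect these into tuples $h^\circ$ and $h^\partial$, according to whether
$v$ is an interior or a boundary vertex.

The words defining the $h_v$ and the $E_i$ form a basis of the free group on the edges, so
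$(h^\circ,h^\partial,E)$ are coordinates on $\Con(V)$. By Nielsen's theorem, the change of coordinates is a
composite of permutations, inversions and multiplications of one variable by another. Each of these
preserves $\int$, and preserves the Haar form up to sign. In the same way $(h^\partial,E_{\partial V})$ are
coordinates on $\Con(\partial V)$. The restriction map becomes
\[
(h^\circ,h^\partial,E)\longmapsto\big(h^\partial,m(E)\big)\quad,\qquad m(E)\,=\,E_N\cdots E_1\quad.
\]
Consequently $\omega=\pm\,\omega^\circ\wedge\omega_m$, where $\omega^\circ$ is the Haar form in the variables
$h^\circ$ and $\omega_m$ is the fiberwise Haar form of $m:G^N\to G$.

Gauge transformations act by $h_v\mapsto U_v^{-1}h_vU_{v_0}$ and $E_i\mapsto U_{v_0}^{-1}E_iU_{v_0}$. The
normal subgroup $\G_0=\{U_{v_0}=1\}$ acts simply transitively on the variables $h$ and fixes the $E_i$. Its
complement $G$ of constant transformations acts by conjugation. In particular, the integral of a gauge
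invariant function reduces to an integral over the $E_i$. As $S$ depends only on the $E_i$, taking
$\G_0$-invariants in \eqref{eqn:forms} yields
\[
\Obs(V)\,\cong\,\big(\mathcal{W}\otimes_{\bbK[\hbar]}\Omega_m[\hbar]\big)^G\quad.
\]
Here $\Omega_m[\hbar]$ is the relative de Rham complex of $m$ with differential $\hbar\,\dR+\dR S\wedge(-)$.
With $G^\circ=G^{\sv^\circ(V)}$ and $\g^\circ$ its Lie algebra, the other factor is
\[
\mathcal{W}\,=\,\big(\Omega(G^\circ)\otimes\Sym(\g^\circ[2])\big)^{G^\circ}[\hbar]\quad,
\]
with differential $\kappa+\hbar\,\dR$. Both factors are shifted so that the top forms sit in degree $0$.

Evaluation at the identity and contraction with $\omega^\circ$ identify $\mathcal{W}$ with
$\Sym(\g^\circ[1]\oplus\g^\circ[2])[\hbar]$. We filter this by the total number of generators, which $\kappa$
preserves and $\hbar\,\dR$ lowers by one. Up to sign, $\kappa$ is the derivation which maps $\g^\circ[2]$
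identically to $\g^\circ[1]$, so all graded pieces of positive weight are acyclic. Hence the inclusion
$\bbK[\hbar]\,\omega^\circ\subseteq\mathcal{W}$ is a $G$-equivariant quasi-isomorphism. All modules here are
free over $\bbK[\hbar]$, and taking $G$-invariants is exact. We obtain a quasi-isomorphism
$\Omega_m[\hbar]^G\to\Obs(V)$, which in degree $0$ sends $\Phi\,\omega_m$ to $\pm\Phi$.

The fibers of $m$ are torsors under $G^{N-1}$, whose $i$-th factor acts by
$(E_{i+1},E_i)\mapsto(E_{i+1}\,g,\,g^{-1}E_i)$ and preserves $\omega_m$. Contraction with $\omega_m$ therefore
identifies $\Omega_m[\hbar]$ with the Chevalley-Eilenberg chain complex of $\g^{N-1}$, with bracket rescaled
by $\hbar$, and with coefficients in $M\otimes_{\bbK[\hbar]}\cdots\otimes_{\bbK[\hbar]}M$. An element $x$ of the
$i$-th copy of $\g$ acts by
\[
\phi_i\otimes\phi_{i+1}\longmapsto\phi_i\otimes x\,\phi_{i+1}-\phi_i\,x\otimes\phi_{i+1}\quad.
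\]
This is the complex obtained by inserting the Koszul bimodule resolution
$\U\otimes\bigwedge^\bullet\g\otimes\U\to\U$ between each pair of consecutive factors $M$. It computes the
derived tensor product in \eqref{eqn:reduction}, which completes the proof.


\end{document}
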